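\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Lt}{{\widetilde L}}
\newcommand{\Lh}{{\widehat L}}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The Bogomolov multiplier of nearly simple groups\\ and of extensions with semisimple kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Bogomolov multiplier of a finite group does not change
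when a semisimple normal subgroup is factored out, provided that no
component of this subgroup is a cover of $PSL(3,4)$ with centre of even
order. Each such cover is a true exception. We also prove that exactly two
nearly simple groups have nontrivial Bogomolov multiplier, namely
$4_1.PSL(3,4)$ and $12_1.PSL(3,4)$. This confirms a prediction of
Kunyavski\u\i\ in a sharp form.
\end{abstract}

\section*{Introduction}

Let a finite group $G$ act faithfully and linearly on a complex vector
space $V$. The most accessible obstruction to the rationality of $V/G$ is
its unramified Brauer group, with which Saltman \cite{Sa} found the first
nonrational quotients of this kind. Bogomolov \cite{Bo87} identified the
obstruction with the group $B_0(G)$ of classes in
$\M(G)=H^2(G,\Q/\Z)$ that vanish on all abelian subgroups of $G$. This
group is now known as the \emph{Bogomolov multiplier}.

Bogomolov's conjecture \cite{Bo92} that $B_0(G)=0$ for simple $G$ was
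proved for type $A_n$ in \cite{BMP} and in general by Kunyavski\u\i\
\cite{Ku}; see \cite{SS} for a recent topological account. The paper
\cite{Ku} also treats quasisimple and almost simple groups, and extensions
with simple kernel and cyclic quotient are considered in
\cite[Cor.~6.4]{DLT}. Groups having both a nontrivial central part and outer
automorphisms were left open. It is predicted in \cite[Remark~1.4]{Ku} that
$B_0$ vanishes for all nearly simple groups, apart from some related to
$PSL(3,4)$.

In the present paper we prove this prediction and find all the exceptions.
Our main theorem applies to an arbitrary finite group $G$. It says that the
components of $G$, other than certain covers of $PSL(3,4)$, have no effect
on $B_0(G)$. Its proof rests on a version of Blau's theorem on central
commutators \cite{Bl} twisted by a pair of automorphisms. We make no claim
about unramified cohomology of higher degree.

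\section{Results}\label{results}

Simple groups are understood to be finite and nonabelian. A \emph{cover} of
a simple group $L$ is a perfect central extension of $L$; such groups are
called \emph{quasisimple}. A \emph{semisimple} group is a central product of
quasisimple groups, its \emph{components}. We call a quasisimple group
\emph{exceptional} if it is a cover of $PSL(3,4)$ with centre of even order.

\begin{thm}\label{main}
{\rm(i)} Let $N$ be a semisimple normal subgroup of a finite group $G$. The
inflation map $B_0(G/N)\to B_0(G)$ is injective, and its cokernel is a
$2$-group. If no component of $N$ is exceptional, then inflation is an
isomorphism:
$$B_0(G/N)\cong B_0(G).$$

{\rm(ii)} Let $Q$ be exceptional and let $k\ge1$. There is a finite group $G$
with a normal subgroup $N$, isomorphic to a direct power of $Q$, such that
$G/N$ is abelian and $B_0(G)$ contains an element of order $2^k$.
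\end{thm}

A finite group is \emph{nearly simple} if its generalized Fitting subgroup
$F^*(G)$ is quasisimple. All quasisimple and all almost simple groups are of
this kind. We use the notation of \cite{Atl} for covers. Thus
$4_1.PSL(3,4)$ is the cover with centre $\Z_4$ that has a faithful complex
representation of degree $8$.

\begin{thm}\label{nearly}
If $G$ is nearly simple, then $B_0(G)=0$, unless $G$ is $4_1.PSL(3,4)$ or
$12_1.PSL(3,4)$. For these two groups $B_0(G)\cong\Z_2$.
\end{thm}

\begin{rem}
Theorem 1.1 of \cite{Ku} sets aside all $4$- and $12$-covers of $PSL(3,4)$.
By Theorem \ref{nearly}, the covers $4_2$ and $12_2$ are not exceptions, and
the two true exceptions disappear as soon as an outer automorphism is
adjoined. We do not use the almost simple case \cite[Theorem~1.3]{Ku}. Its
published proof passes to $\Aut(L)$ and treats this group as a semidirect
product, whereas the vanishing of $B_0$ need not pass to subgroups and
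$\Aut(L)$ need not split over $L$. Theorem \ref{nearly} gives an independent
proof of that case.
\end{rem}

The group $GL(n,q)$ is listed in \cite{Ku} as nearly simple, which suggests
the weaker condition $F^*(G)=Z(G)Q$ with $Q$ quasisimple. In this wider
class there are infinitely many exceptions, and we can say exactly which
simple groups produce them.

\begin{thm}\label{wide}
For a simple group $L$ the following are equivalent.

{\rm(a)} $B_0(G)=0$ for every finite group $G$ such that $F^*(G)=Z(G)Q$,
where $Q$ is a cover of $L$.

{\rm(b)} $L$ is neither $PSL(3,4)$ nor one of the groups
\begin{equation}\label{eq:bad}
PSL(4m,q)\ \ (m\ge1),\qquad P\Omega^+(2m,q)\ \ (m\ge4),\qquad
q\text{ an odd square}.
\end{equation}
\end{thm}

All three theorems depend on the next one. By a \emph{group of simply
connected Lie type} we mean a quasisimple group $\bG^F$, where $\bG$ is a
simple simply connected algebraic group and $F$ is a Steinberg endomorphism.

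\begin{thm}\label{split}
Let $1\to Q\to E\to\Z^2\to1$ be an extension in which $Q$ is a cover of a
simple group $L$.

{\rm(i)} The extension splits if $Q$ is a quotient of a group of simply
connected Lie type. It also splits whenever $L$ is not one of
\begin{equation}\label{eq:blau}
A_6,\ A_7,\ M_{22},\ Fi_{22},\ PSL(3,4),\ PSU(4,3),\ PSU(6,2),\ {}^2E_6(2).
\end{equation}

{\rm(ii)} For every prime $\ell$ it splits over a subgroup of $\Z^2$ of
finite index prime to $\ell$, except possibly when $\ell=2$ and $Q$ is
exceptional.
\end{thm}

\begin{rem}
Splitting means that two elements commuting modulo $Q$ can be multiplied by
elements of $Q$ so as to commute. Two extreme cases were known. When $E$
induces only inner automorphisms of $Q$, the theorem follows from Blau's
\cite{Bl}, which is the main input of \cite{Ku}. When $Z(Q)=1$, it follows
from the theorem of Costantini, Lucchini and Nemmi \cite{CLN}: if
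$L\subseteq A\subseteq\Aut(L)$ and $A/L$ is abelian, then $L$ has an abelian
supplement in $A$. For groups of simply connected Lie type our proof is
uniform and uses neither result.
\end{rem}

We write $[x,y]=xyx^{-1}y^{-1}$. The proofs use the classification of finite
simple groups and some data from \cite{Atl}, all of which are listed in
Section \ref{sec:fin}.

\section{Preliminaries}\label{sec:pre}

\subsection{Schur and Bogomolov multipliers}\label{sec:bog}

The following facts are standard; see \cite{Ka}, \cite{Bo87}, \cite{BMP}.

\begin{enumerate}
\item Let $G_\gamma$ be the central extension of $G$ with kernel $\Q/\Z$
given by $\gamma\in\M(G)$. Then $\gamma=0$ if and only if
$[G_\gamma,G_\gamma]$ meets $\Q/\Z$ trivially, and $\gamma\in B_0(G)$ if and
only if no nonzero element of $\Q/\Z$ is a commutator in $G_\gamma$. For
commuting $g,h\in G$, we write $\langle g,h\rangle_\gamma\in\Q/\Z$ for the
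commutator of their lifts. This pairing is additive in $\gamma$, and it is
alternating and bilinear on each abelian subgroup.

\item The $\ell$-primary part of $B_0(G)$ embeds in $B_0(S)$, where $S$ is a
Sylow $\ell$-subgroup. If $G$ has an abelian normal subgroup with cyclic
quotient, then $B_0(G)=0$.

\item If $N$ is a perfect normal subgroup of $G$, then $H^1(N,\Q/\Z)=0$, so
the inflation--restriction sequence $0\to\M(G/N)\to\M(G)\to\M(N)$ is exact.

\item If $N=\widetilde N/K$ is perfect with universal cover $\widetilde N$,
then $\M(N)$ is the character group of $K$. The character attached to
$\gamma$ is the restriction to $K$ of the unique lift
$\widetilde N\to N_\gamma$. The group $B_0(N)$ consists of the characters
that vanish on all commutators of $\widetilde N$ lying in $K$. Note that
every power of a central commutator is again a commutator.

\item Let $Q$ be a cover of $L$. For $g\in L$, the commutators of lifts of
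$g$ with lifts of elements of $C_L(g)$ form a subgroup $D(g)$ of $Z(Q)$,
whose exponent divides the order of $g$. The number of irreducible characters
of $Q$ over a character $\lambda$ of $Z(Q)$ equals the number of classes of
elements $g\in L$ such that $\lambda$ is trivial on $D(g)$.
\end{enumerate}

\subsection{Extensions of $\Z^2$}\label{sec:ext}

In this paper an \emph{extension with kernel $N$} is an exact sequence
$1\to N\to E\to\Lambda\to1$ with $\Lambda\cong\Z^2$. We say that it
\emph{splits at $\ell$} if it splits over a subgroup of finite index prime to
$\ell$, or equivalently over $m\Lambda$ for some $m$ prime to $\ell$.

Let $x,y\in E$ lift a basis of $\Lambda$. They induce automorphisms
$\alpha,\beta$ of $N$, and $[\alpha,\beta]$ is conjugation by $c=[x,y]\in N$.
Conversely, any triple $(\alpha,\beta,c)$ with this property defines an
extension $E(\alpha,\beta,c)=(N\rtimes\langle y\rangle)\rtimes\langle
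x\rangle$, where $xyx^{-1}=cy$. For $u,v\in N$ we have
\begin{equation}\label{eq:comm}
[ux,vy]=u\,\alpha(v)\,c\,\beta(u)^{-1}v^{-1},
\end{equation}
and $E$ splits if and only if this equals $1$ for some $u,v$. In the
following observations $N$ is finite.

\begin{enumerate}
\item \emph{Lifting the kernel.} Let $\widehat N\to N$ be a perfect central
extension to which all automorphisms of $N$ lift. The lifts are unique, so
$E(\hat\alpha,\hat\beta,\hat c)$ is defined for any lift $\hat c$ of $c$, and
it maps onto $E(\alpha,\beta,c)$. Hence a splitting statement for all
extensions with kernel $\widehat N$ implies the same statement for $N$.

\item \emph{Coprime kernels.} The centre of $E$ has finite index, so $x^n$
and $y^n$ are central for some $n\ge1$. If $\ell\nmid|N|$, the preimage of a
Sylow $\ell$-subgroup of $E/\langle x^n,y^n\rangle$ meets $N$ trivially, so
$E$ splits at $\ell$. It follows that, for general $N$, if $N_0\subseteq N$
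is normal in $E$ of order prime to $\ell$ and $E/N_0$ splits at $\ell$, then
so does $E$.

\item \emph{Cyclic outer action.} For $Q$ quasisimple and $\alpha\in\Aut(Q)$
put
$$S_\alpha(Q)=\{z\in Z(Q): \alpha(g)\text{ is conjugate to }zg
\text{ for some }g\in Q\}.$$
This set depends only on the class of $\alpha$ in $\Out(Q)$. It contains $1$
and is a union of cosets of $[\alpha,Z(Q)]$. It maps onto $S_\alpha(Q/K)$ for
every $\alpha$-stable central subgroup $K$. The set $S_1(Q)$ consists of the
central commutators.

Suppose that $N=Q$ and that $\Lambda$ has cyclic image in $\Out(Q)$. We can
choose $x,y$ so that $y$ centralizes $Q$. Then $E=E(\alpha,1,z)$ with
$z\in Z(Q)$, and by \eqref{eq:comm} it splits if and only if
$z^{-1}\in S_\alpha(Q)$.
\end{enumerate}

\subsection{Finite simple groups}\label{sec:fin}

We denote the universal cover of $L$ by $\Lt$.

\begin{enumerate}
\item \emph{Groups of Lie type} \cite[1.15, 2.5]{GLS}. Let $\bG$ be a simple
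simply connected algebraic group over $\overline\F_p$, identified with its
group of points. Let $\Gamma$ be its group of graph automorphisms, a subgroup
of the symmetric group of degree $3$. Let $\psi$ be the standard Frobenius
map, or its square root for types $B_2$, $F_4$, $G_2$ when $p=2,2,3$
respectively. Put
$$\Sigma=\langle\psi\rangle\times\Gamma,\qquad \cA=\bG\rtimes\Sigma.$$
The exponent of $\psi$ is called the \emph{degree}. The elements of $\Sigma$
of positive degree are Steinberg endomorphisms, and every group of simply
connected Lie type is $\bG^F$ for such an $F$. All automorphisms of its
simple quotient lift to $\bG^F$. The centralizer of $F$ in $\cA/Z(\bG)$ maps
onto $\Aut(\bG^F)$ with kernel $\langle F\rangle$.

\item \emph{Three theorems of Steinberg.} The characters
$\chi_1,\dots,\chi_r$ of the irreducible representations of $\bG$ with
fundamental highest weights induce a bijection from the set of semisimple
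classes onto $\overline\F_p^{\,r}$ \cite[\S6]{St65}. Centralizers of
semisimple elements of $\bG$ are connected \cite[8.1]{St68}. If $s$ is a
surjective endomorphism of a connected linear algebraic group with finitely
many fixed points, then $h\mapsto s(h)^{-1}h$ is surjective (the
Lang--Steinberg theorem, \cite[10.1]{St68}). In particular, if
$s\in\Sigma$ has positive degree, all elements of the coset $\bG s$ are
conjugate under $\bG$.

\item \emph{Schur multipliers} \cite[6.1, 6.3]{GLS}, \cite{Atl}. If $\bG^F$
is a cover of $L$, the kernel of $\Lt\to\bG^F$ is a $p$-group. The group
$\Lt$ is itself of simply connected Lie type unless $L$ is $A_6=PSL(2,9)$,
$PSL(3,4)$, $PSU(4,3)$, or one of
\begin{equation}\label{eq:list}
\begin{gathered}
A_n\ (n\ge7),\quad\text{a sporadic group},\quad {}^2F_4(2)',\quad Sp(6,2),
\quad G_2(4),\quad F_4(2),\\
\Omega(7,3),\quad G_2(3),\quad Sz(8),\quad \Omega^+(8,2),\quad PSU(6,2),
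\quad {}^2E_6(2).
\end{gathered}
\end{equation}
For the last four groups in \eqref{eq:list}, the $2$-part of $Z(\Lt)$ is
$\Z_2\times\Z_2$, and $\Out(L)$ acts faithfully on it. The odd part is
trivial for $Sz(8)$ and $\Omega^+(8,2)$, and it is inverted by the
involutions of $\Out(L)$ for the other two. For the remaining groups in
\eqref{eq:list}, $Z(\Lt)$ is cyclic, $|\Out(L)|\le2$, and any outer
automorphism inverts $Z(\Lt)$. For $A_6$ and $PSU(4,3)$, the group $\Out(L)$
is a $2$-group.

\item \emph{Blau's theorem} \cite[Theorem~1]{Bl}. Let $Q$ be a cover of $L$
and let $z\in Z(Q)$. Then $z$ is a commutator if $L$ is not in the list
\eqref{eq:blau}. It is also a commutator if its order is a power of a prime
$\ell$ and $(L,\ell)\ne(PSL(3,4),2)$.

\item \emph{Outer automorphisms} \cite[2.5.12]{GLS}. If $L$ is alternating,
sporadic or ${}^2F_4(2)'$, then $|\Out(L)|\le4$. Otherwise
$\Out(L)=\cO\rtimes\Phi\Gamma$, with the usual diagonal, field and graph
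parts. Both $\cO$ and $\Phi\Gamma$ are cyclic, except possibly for the
untwisted groups $A_n(q)$ $(n\ge2)$, $D_n(q)$ $(n\ge4)$ and $E_6(q)$. For
these, $\Phi\Gamma=\Aut(\F_q)\times\Gamma$, and $|\cO|$ equals $(n+1,q-1)$,
$(4,q^n-1)$ and $(3,q-1)$ respectively. Moreover, $\cO$ is cyclic and is
inverted by a graph involution, unless $L=D_n(q)$ with $n$ even and $q$ odd.
In that case $\cO=\Z_2\times\Z_2$, the group $\Phi$ acts trivially on it, and
$\Gamma$ acts faithfully.

\item \emph{Some double covers} \cite{Atl}. A class of $L$ \emph{splits} in a
double cover if its preimage consists of two classes.

(a) Each of $M_{12}$, $J_2$, $Suz$, $G_2(4)$, $Fi_{22}$, $PSU(6,2)$,
${}^2E_6(2)$ has a class of involutions that does not split in $2.L$. In each
of these groups, distinct classes of involutions have distinct sizes.

(b) $M_{22}$ has $12$ classes and $2.M_{22}$ has $23$. The subgroup
$M_{22}.2$ of $HS.2$ meets $HS$ in $M_{22}$, whose preimage in $2.HS$ is
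$2.M_{22}$.

(c) $2.F_4(2)$ has a unique irreducible representation of degree $52$, and it
is faithful. The Tits group ${}^2F_4(2)'$ has trivial multiplier. Its
nontrivial irreducible characters of degree at most $52$ form two complex
conjugate pairs, of degrees $26$ and $27$. The two of degree $26$ are
interchanged by ${}^2F_4(2)$.

\item \emph{The group $L=PSL(3,4)$} \cite{Atl}, \cite[6.3]{GLS}. Here
$Z(\Lt)=W\times\Z_3$ with $W=\Z_4\times\Z_4$. We write $W$ additively and put
$\Lh=\Lt/\Z_3$.

(a) $L$ has six classes of elements of odd order, one class of involutions,
three classes of elements of order $4$, and no others. The group $\Out(L)$ is
the direct product of $\langle\tau\rangle$, where $\tau$ is the graph-field
involution, and the symmetric group of degree $3$. The element $\tau$ acts on
$W$ as $-1$. The second factor acts faithfully on $W/2W$ and on the three
classes of order $4$.

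(b) The six cyclic subgroups of order $4$ in $W$ form two orbits of length
$3$, the kernels of the maps $\Lh\to4_1.L$ and $\Lh\to4_2.L$. Over a faithful
character of the centre, the groups $2.L$, $4_1.L$ and $4_2.L$ have $8$, $6$
and $7$ irreducible characters respectively.

(c) $2.L$ has a unique irreducible character of degree $70$. It is faithful,
and it is nonzero over each class of elements of even order in $L$ that
splits in $2.L$.

(d) The coset $L\tau\subset\Aut(L)$ consists of six $L$-classes. Their
elements have orders $2,4,6,8,8,8$, with centralizers in $L$ of orders
$72,8,9,4,4,4$ respectively.
\end{enumerate}

\section{Proofs}\label{proofs}

We begin with groups of Lie type, in the notation of \ref{sec:fin}(1). We
regard $F$ as a third generator beside $x$ and $y$, and change the basis of
the resulting lattice $\Z^3$ so that one generator becomes inner. The change
of basis is the idea underlying Shintani descent. The semisimple class used
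below is an analogue of the class attached to the barycentre of the alcove,
which appears in the study of almost commuting elements of compact Lie groups
\cite{BFM}.

\begin{lemm}\label{triple}
Put $Z=Z(\bG)$. Let $P$ be a group containing $Z$ as a normal subgroup, with
$P/Z\cong\Z^3$. Let $\pi\colon P/Z\to\Sigma$ be a homomorphism with infinite
image, through which $P$ acts on $Z$. Then $\pi$ lifts to a homomorphism
$\rho\colon P\to\cA$ that is the identity on $Z$.
\end{lemm}

\begin{proof}
The elements of $P/Z$ whose image has degree $0$ form a direct summand of
rank $2$. Its image is an abelian subgroup of $\Gamma$, hence is cyclic. So
there are $e_1,e_2,e_3\in P$, lifting a basis of $P/Z$, such that $\pi(e_1)$
has positive degree and $\pi(e_3)=1$. Put $z_{ij}=[e_i,e_j]\in Z$. It is
enough to find $r_i\in\bG\pi(e_i)$ with $[r_i,r_j]=z_{ij}$.

Let $g\in\bG$ be a semisimple element with $\chi_1(g)=\dots=\chi_r(g)=0$.
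Translation by an element of $Z$ multiplies each $\chi_i$ by a scalar.
Composition with $\psi$, or with an element of $\Gamma$, permutes the
$\chi_i$ up to taking $p$th powers. By \ref{sec:fin}(2), the class of $g$ is
therefore stable under multiplication by $Z$ and under $\Sigma$. Take
$r_3=g$, and choose $r_i\in\bG\pi(e_i)$ for $i=1,2$ with
$$r_igr_i^{-1}=z_{i3}\,g.$$

The homomorphism $Z\times\langle e_3\rangle\to\bG$ that fixes $Z$ and sends
$e_3$ to $g$ carries conjugation by $e_i$ to conjugation by $r_i$. Since
$[e_1,e_2]\in Z$ centralizes $e_3$, the element $[r_1,r_2]\in\bG$ centralizes
$g$. Hence $w=z_{12}^{-1}[r_1,r_2]$ lies in the connected group
$\bC=C_\bG(g)$.

The element $r_1$ normalizes $\bC$. It is conjugate to $\pi(e_1)$, so it acts
on $\bC$ as a surjective endomorphism with finitely many fixed points. By the
Lang--Steinberg theorem, $w=(r_1hr_1^{-1})^{-1}h$ for some $h\in\bC$. Then
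$$[r_1,hr_2]=(r_1hr_1^{-1})\,[r_1,r_2]\,h^{-1}=z_{12}.$$
Replacing $r_2$ by $hr_2$ does not change $[r_2,g]$, and the lemma follows.
\end{proof}

\begin{prop}\label{lie}
Every extension whose kernel is a group $Q=\bG^F$ of simply connected Lie
type splits.
\end{prop}

\begin{proof}
Write the extension as $E(\alpha,\beta,c)$, with generators $x,y$, and put
$Z=Z(\bG)$. By \ref{sec:fin}(1), the automorphisms $\alpha,\beta$ are induced
by elements $a,b\in\cA$ commuting with $F$ modulo $Z$. The element
$c^{-1}[a,b]$ commutes with $F$ modulo $Z$, centralizes $Q$, and has degree
$0$. Hence $[a,b]=cz_0$ with $z_0\in Z$.

The elements $a,b$ normalize $Y=Z\rtimes\langle F\rangle$. As $c$ centralizes
$Y$, their commutator acts on $Y$ as conjugation by $z_0$. We may therefore
form the extension $P=E(a|_Y,b|_Y,z_0)$ with kernel $Y$ and generators
$x',y'$. We have $P/Z\cong\Z^3$. Let $\pi$ send $F,x',y'$ to the images of
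$F,a,b$ in $\Sigma$, and let $\rho$ be given by Lemma \ref{triple}. After
conjugating $\rho$ by an element of $\bG$, we may assume that $\rho(F)=F$.

Write $\rho(x')=ua$ and $\rho(y')=vb$ with $u,v\in\bG$. Since $\rho$ is the
identity on $Y$, the elements $ua$ and $a$ act on $Y$ in the same way. So $u$
commutes with $F$, that is, $u\in Q$. Likewise $v\in Q$. Finally,
$$z_0=[ua,vb]=u\,\alpha(v)\,cz_0\,\beta(u)^{-1}v^{-1},$$
and comparison with \eqref{eq:comm} gives $[ux,vy]=1$.
\end{proof}

\begin{lemm}\label{invol}
Let $L$ be one of the groups \eqref{eq:list}, and let $\alpha\in\Out(L)$ have
order $2$. Then $S_\alpha(\Lt)=Z(\Lt)$.
\end{lemm}

\begin{proof}
By \ref{sec:fin}(3), the subgroup $[\alpha,Z(\Lt)]$ has index at most $2$ in
$Z(\Lt)$. We may assume that the index is $2$ and pass to the corresponding
double cover $Q$, with centre $\{1,z\}$. We must show that
$z\in S_\alpha(Q)$. The groups that occur are $A_n$, $M_{22}$, $HS$,
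$\Omega^+(8,2)$, $F_4(2)$, and the seven groups of \ref{sec:fin}(6a).

It suffices to find an $\alpha$-stable class of $L$ that does not split in
$Q$. For $A_n$ take the class of $(12)(34)$; it does not split, because the
four-group in $A_4$ lifts to a quaternion group. For the seven groups of
\ref{sec:fin}(6a) take the class given there. By \ref{sec:fin}(6b), exactly
one class of $M_{22}$ does not split, so it is $\alpha$-stable. The result
for $HS$ follows from that for $M_{22}$, again by \ref{sec:fin}(6b).

For $\Omega^+(8,2)$, all involutions of $\Out(L)$ are conjugate. So we may
take $Q$ to be the rotation subgroup of the Weyl group of type $E_8$, with
$\alpha$ induced by any element of determinant $-1$. The cyclic shift of the
eight coordinates is such an element, and it conjugates
$g=\diag(1,-1,\dots,1,-1)\in Q$ to $-g$.

For $F_4(2)$, represent $\alpha$ by the involution with centralizer
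${}^2F_4(2)$, and let $C\subset Q$ be the preimage of this centralizer.
Suppose that $z\notin S_\alpha(Q)$. Then $\alpha$ fixes $C$ pointwise. The
representation of degree $52$ is self-dual and $\alpha$-invariant. By
\ref{sec:fin}(6c), its restriction to ${}^2F_4(2)'\subset C$ is the sum of
the two representations of degree $26$, and so its restriction to $C$ is
irreducible. An operator inducing $\alpha$ commutes with $C$ and is therefore
scalar, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
(i) The first assertion follows from Proposition \ref{lie} and
\ref{sec:ext}(1). For the second, we may take $Q=\Lt$ and assume that $L$ is
in \eqref{eq:list} but not in \eqref{eq:blau}. The image of $\Lambda$ in
$\Out(L)$ is then cyclic of order $1$, $2$ or $3$. By \ref{sec:ext}(3), it
suffices to know that $S_\alpha(\Lt)=Z(\Lt)$ for each generator $\alpha$ of
this image. For order $1$ this is Blau's theorem, and for order $2$ it is
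Lemma \ref{invol}. For order $3$ the group $L$ is $Sz(8)$ or $\Omega^+(8,2)$,
and $[\alpha,Z(\Lt)]=Z(\Lt)$.

(ii) By (i), we may assume that $L$ is in \eqref{eq:blau}. We may also assume
that $(L,\ell)\ne(PSL(3,4),2)$, since the nonexceptional covers of $PSL(3,4)$
are quotients of $SL(3,4)$. By \ref{sec:ext}(1) and (2), it is enough to treat
the case where $Z(Q)$ is an $\ell$-group. If $L$ is of Lie type in
characteristic different from $\ell$, with $A_6$ viewed as $PSL(2,9)$, then
(i) applies by \ref{sec:fin}(3).

There remain $A_6$ and $PSU(4,3)$ with $\ell=3$, the groups $PSU(6,2)$ and
${}^2E_6(2)$ with $\ell=2$, and the groups $A_7$, $M_{22}$, $Fi_{22}$. Pass
to a subgroup of $\Lambda$ of index prime to $\ell$ whose image in $\Out(L)$
is an $\ell$-group. Either this image is trivial and Blau's theorem applies,
or it has order $2$ and Lemma \ref{invol} applies.
\end{proof}

For $PSL(3,4)$ we need exact information. We keep the notation of
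\ref{sec:fin}(7). For a noncentral involution $\sigma\in\Out(L)$, put
$$W_\sigma=2W+(\sigma-1)W.$$
This is the only $\sigma$-stable subgroup of index $2$ in $W$, and it
contains every proper $\sigma$-stable subgroup. Part (i) below is essentially
the description given in \cite{Bl} and \cite{Ku}.

\begin{lemm}\label{L34}
Let $L=PSL(3,4)$.

{\rm(i)} $S_1(\Lh)$ is the union of $2W$ and the three kernels of the maps
$\Lh\to4_2.L$.

{\rm(ii)} $S_\tau(\Lh)=W$.

{\rm(iii)} $S_\sigma(\Lh)=W_\sigma$ for every noncentral involution
$\sigma\in\Out(L)$.

{\rm(iv)} An extension with kernel $\Lh$ splits if the image of $\Lambda$ in
$\Out(L)$ is a four-group.
\end{lemm}

\begin{proof}
(i) The set $S_1(\Lh)$ is the union of the groups $D(g)$ of
\ref{sec:bog}(5), and $D(g)=0$ when $g$ has odd order. We use the numbers of
characters given in \ref{sec:fin}(7b). The number for $4_1.L$ shows that
$D(g)\ne0$ when $g$ has even order. If $g$ is an involution, then $D(g)$ is an
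$\Out(L)$-stable subgroup of $2W$, so $D(g)=2W$. The three groups $D(g)$ with
$g$ of order $4$ are permuted transitively. The number for $2.L$ shows that
they do not lie in $2W$. The number for $4_2.L$ shows that each kernel of
$\Lh\to4_2.L$ contains one of them. Hence they are these kernels.

(ii) Since $\tau$ is central in $\Out(L)$, it fixes the class of an element
$g$ of order $4$. So $S_\tau(\Lh)$ contains a coset of $D(g)$, and hence an
element outside $2W$. It is also an $\Out(L)$-stable union of cosets of
$(\tau-1)W=2W$ containing $0$. Thus it equals $W$.

(iii) Let $z$ generate the centre of $2.L=\Lh/W_\sigma$. Suppose that
$\sigma(g)$ is conjugate to $zg$ for some $g\in2.L$, with image $\bar g\in L$.
Then $g$ and $zg$ have the same order, so $\bar g$ has even order. Also, the
class of $\bar g$ is $\sigma$-stable. By the proof of (i), the classes of even
order that split in $2.L$ are the class of involutions and exactly one class
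of order $4$. The latter must be the only $\sigma$-stable class of order $4$.
So the character $\chi$ of degree $70$ is nonzero at $g$. But
$\chi(g)=\chi(\sigma(g))=\chi(zg)=-\chi(g)$, a contradiction. This proves that
$S_\sigma(\Lh)\subseteq W_\sigma$.

The class of involutions is $\sigma$-stable, so $S_\sigma(\Lh)$ contains a
coset of $2W$. Being a union of cosets of $(\sigma-1)W$, it equals $W_\sigma$.

(iv) The four-group is $\langle\tau,\sigma\rangle$ with $\sigma$ noncentral.
Choose generators $x,y$ inducing $\tau,\sigma$ in $\Out(L)$. By (ii), after
multiplying $x$ by an element of $\Lh$, we can find $u\in\Lh$ with
$[x,u]\in W\setminus W_\sigma$. Let $\bar x\in L\tau$ be the automorphism
induced by $x$. Taking commutators with $x$ defines a nontrivial homomorphism
$C_L(\bar x)\to W/W_\sigma$.

This homomorphism kills $\bar x^2$. Indeed, $\bar x$ is induced by an element
of $\Lh\rtimes\langle\tau\rangle$, whose square is a lift of $\bar x^2$ fixed
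by $\bar x$. By \ref{sec:fin}(7d), it follows that $\bar x$ has order $2$ or
$4$, and so its $L$-class is stable under $y$. After multiplying $y$ by an
element of $\Lh$, we may therefore assume that $[x,y]\in W$. Replacing $y$ by
$yu$ if necessary, we get $[x,y]\in W_\sigma=(\tau-1)W+(\sigma-1)W$. By
\eqref{eq:comm}, we can now make $x$ and $y$ commute by multiplying them by
elements of $W$.
\end{proof}

The next lemma connects splitting with the multiplier.

\begin{lemm}\label{descent}
Let $N$ be a perfect normal subgroup of a finite group $G$. Let
$\gamma\in B_0(G)$ have $\ell$-power order and vanish on $N$. Suppose that the
pullback of $G\to G/N$ splits at $\ell$ for every homomorphism $\Z^2\to G/N$
whose image is a noncyclic $\ell$-group. Then $\gamma$ is inflated from
$B_0(G/N)$.
\end{lemm}

\begin{proof}
By \ref{sec:bog}(3), the class $\gamma$ is inflated from some
$\delta\in\M(G/N)$ of the same order. We must show that
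$\langle g,h\rangle_\delta=0$ for commuting $g,h\in G/N$. We may replace $g,h$
by their $\ell$-parts and assume that they generate a noncyclic group.
Consider the homomorphism $\Z^2\to G/N$ defined by $g,h$. By hypothesis, some
subgroup of index $m$ prime to $\ell$ has a basis whose images $g',h'$ lift to
commuting elements of $G$. Then
$\pm m\langle g,h\rangle_\delta=\langle g',h'\rangle_\delta=0$, and so
$\langle g,h\rangle_\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Inflation maps $B_0(G/N)$ into $B_0(G)$, and it is injective by
\ref{sec:bog}(3). Let $Q_i$ $(i\in I)$ be the components of $N$, and let $L_i$
be their simple quotients. Fix a prime $\ell$; if $\ell=2$, assume that no
$Q_i$ is exceptional. By Lemma \ref{descent}, it suffices to prove that
$B_0(N)$ has no $\ell$-torsion and that every extension $E$ with kernel $N$
splits at $\ell$.

Write $N=(\prod\Lt_i)/K$. By Blau's theorem, an $\ell$-element of $K$ is a
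commutator, except possibly when $\ell=2$ and it has a nontrivial coordinate
in a factor with $L_i=PSL(3,4)$. For such a factor $Z(Q_i)$ has odd order, so
$K$ contains the whole subgroup $W$ of $\Lt_i$. This subgroup is generated by
commutators, by Lemma \ref{L34}(i). Hence the $\ell$-part of $K$ is generated
by commutators, and the first claim follows from \ref{sec:bog}(4).

For the second claim we use induced extensions, as in \cite{GK}. By
\ref{sec:ext}(1), we may assume that $N$ is the direct product of the $Q_i$.
After passing to a subgroup of index prime to $\ell$, we may assume that
$\Lambda$ acts on $I$ through an $\ell$-group. The group $E$ is the fibre
product over $\Lambda$ of its quotients corresponding to the orbits, so we may
also assume that the action is transitive.

Let $\Lambda_1$ be the stabilizer of an index $1\in I$. Then
$E_1=N_E(Q_1)/\prod_{i\ne1}Q_i$ is an extension of $\Lambda_1$ with kernel
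$Q_1$. By Theorem \ref{split}, it splits over $m\Lambda_1$ for some $m$ prime
to $\ell$. The group $m\Lambda$ is still transitive on $I$, with stabilizer
$m\Lambda_1$. So we may assume that $E_1$ splits. Choose $t_i\in E$ with
$t_iQ_1t_i^{-1}=Q_i$. The elements $t_{e(i)}^{-1}et_i$, for $e\in E$, define a
homomorphism $E\to E_1\wr\Sym(I)$ which maps $N$ isomorphically onto $Q_1^I$.
Therefore $E$ is the pullback of
\begin{equation}\label{eq:wreath}
E_1\wr\Sym(I)\longrightarrow\Lambda_1\wr\Sym(I)
\end{equation}
along the standard embedding of $\Lambda$. The map \eqref{eq:wreath} has a
homomorphic section, so $E$ splits.

(ii) Write $Q=\Lt/K$, where $L=PSL(3,4)$ and $K\cap W\ne W$. Every orbit of
$\Out(L)$ on the subgroups of $W$ has length $1$ or $3$. So $K$ is stable
under some noncentral involution $\sigma$, and $K\cap W\subseteq W_\sigma$.
Thus $Q$ maps onto $2.L=\Lh/W_\sigma$. Choose $z\in Z(Q)$ with nontrivial
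image $\bar z$ in $2.L$, and put $E_1=E(\sigma,1,z)$. In the quotient of $E_1$
with kernel $2.L$, the $m$th powers of the two generators have commutator
$\bar z^{m^2}=\bar z$ for every odd $m$. By Lemma \ref{L34}(iii) and
\ref{sec:ext}(3), the extension $E_1$ does not split at $2$.

Identify $E_1/Q$ with the subgroup $\Lambda_1=2^{k-1}\Lambda$ of
$\Lambda=\Z^2$, and put $I=\Lambda/\Lambda_1$. Let $E$ be the pullback of
\eqref{eq:wreath} to $\Lambda$. Its kernel is $N=Q^I$. If $E$ splits over a
subgroup $\Lambda'$ of finite index, then $E_1$ splits over
$\Lambda'\cap\Lambda_1$. In that case
$\Lambda_1/(\Lambda'\cap\Lambda_1)\cong2^{k-1}(\Lambda/\Lambda')$ has even
order, so $2^k$ divides $[\Lambda:\Lambda']$. Consequently, the images in
$\Z^2$ of any two commuting elements of $E$ have determinant divisible by
$2^k$.

Let $x,y\in E$ lift a basis of $\Lambda$. Choose $n$ divisible by $2^k$ such
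that $x^n,y^n$ are central, and put $G=E/\langle x^n,y^n\rangle$. Then
$G/N=\Z_n\times\Z_n$. Commuting elements of $G$ lift to commuting elements of
$E$, because $N\cap\langle x^n,y^n\rangle=1$. The class $\delta\in\M(G/N)$
with $\langle g,h\rangle_\delta=\det(g,h)/2^k$ therefore inflates to an
element of $B_0(G)$. This element has order $2^k$ by \ref{sec:bog}(3).
\end{proof}

To apply Theorem \ref{main} to nearly simple groups, we need to control all
subgroups of $\Out(L)$.

\begin{lemm}\label{out}
Let $L$ be a simple group.

{\rm(i)} If $L$ is not in the list \eqref{eq:bad}, every Sylow subgroup of
$\Out(L)$ is metacyclic, or abelian with at most three generators. If $L$ is
in that list, the Sylow subgroups of odd order are metacyclic, and a Sylow
$2$-subgroup has the form $C\rtimes(\Phi_2\times\Z_2)$. Here $C$ and $\Phi_2$
are cyclic, $|C|\ge4$, $|\Phi_2|\ge2$, and $\Z_2$ inverts $C$.

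{\rm(ii)} $B_0(X)=0$ for every subgroup $X$ of $\Out(L)$.
\end{lemm}

\begin{proof}
(i) By \ref{sec:fin}(5), only the Sylow $2$-subgroups for $A_n(q)$, $D_n(q)$
and $E_6(q)$ can fail to be metacyclic. They have the form
$\cO_2\rtimes(\Phi_2\times\Z_2)$, where the subscript denotes the $2$-part.
If $|\cO_2|\le2$, this group is abelian. If $|\cO_2|\ge4$ and $\Phi_2=1$, it
is dihedral. The remaining case, $|\cO_2|\ge4$ with $q$ a square, gives
exactly the list \eqref{eq:bad}. If $\cO_2$ is cyclic, take $C=\cO_2$.
Otherwise the group is the direct product of $\Phi_2$ and a dihedral group of
order $8$, and we take for $C$ the cyclic subgroup of order $4$ of the latter.

(ii) We may assume that $X$ is an $\ell$-group. By (i), it has a cyclic normal
subgroup $C$ such that $X/C$ is abelian and generated by two elements. If the
image of $X$ in $\Aut(C)$ is cyclic, one of the two generators can be chosen
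to centralize $C$. Then $X$ has an abelian normal subgroup with cyclic
quotient, and \ref{sec:bog}(2) applies.

Otherwise $\ell=2$, and the image is the direct product of $\{\pm1\}$ and a
nontrivial cyclic group. Let $\gamma\in B_0(X)$, and let $A\subset X_\gamma$
be the preimage of $C$. It is abelian, and we write $A$ and $C$ additively. By
the Burnside basis theorem, $X_\gamma/A$ is generated by two elements $x,y$
such that $y$ inverts $C$. The normal subgroup $A_0=(y-1)A$ maps onto $2C$. It
consists of commutators, so $A_0\cap\Q/\Z=0$. We use the following property:
\begin{equation}\label{eq:star}
\text{if $w\in X_\gamma$, $y'\in Ay$ and $[w,y']$ maps into $2C$, then
$[w,y']\in A_0$.}
\end{equation}
Indeed, for a suitable $a\in A$, the commutator $[aw,y']=[w,y']+(1-y)a$ lies
in $\Q/\Z$ and hence is zero.

Put $d=[x,y]$. Suppose first that $d$ maps into $2C$. By \eqref{eq:star}, both
$d$ and $[x,ay]=(x-1)a+d$ lie in $A_0$, for all $a\in A$. Hence
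$[X_\gamma,X_\gamma]=A_0$, and $\gamma=0$.

Suppose next that $d$ maps to a generator of $C$, so that
$A=\langle d\rangle+\Q/\Z$. The commutator $[x,y^2]=(1+y)d$ lies in $\Q/\Z$,
so it is zero, and $A_0=\langle2d\rangle$. By \eqref{eq:star}, we have
$(1+x)d=[x^2,y]\in A_0$. So $\langle d\rangle$ is normal and equals
$[X_\gamma,X_\gamma]$. Its intersection with $\Q/\Z$ lies in
$\langle2d\rangle=A_0$ and is therefore zero. Again $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nearly}]
Put $Q=F^*(G)$ and $L=Q/Z(Q)$. Since $C_G(Q)\subseteq Q$, the group $G/Q$
embeds in $\Out(L)$, and $B_0(G/Q)=0$ by Lemma \ref{out}. By Theorem
\ref{main}, the group $B_0(G)$ is a $2$-group, and it is trivial unless
$L=PSL(3,4)$.

Let $L=PSL(3,4)$. Write $Q=\Lt/K$ and $K_2=K\cap W$. By Lemma \ref{L34}(i),
every subgroup of $W$ is generated by the commutators it contains, except for
the three kernels of $\Lh\to4_1.L$. In those, the commutators form a subgroup
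of index $2$. By \ref{sec:bog}(4), we get $B_0(Q)\cong\Z_2$ if $Q$ is $4_1.L$
or $12_1.L$, and $B_0(Q)=0$ otherwise. This settles the case $G=Q$.

Let $G\ne Q$ and $\gamma\in B_0(G)$. We claim that $\gamma$ vanishes on $Q$.
For this we may assume that $Q$ is $4_1.L$ or $12_1.L$. The stabilizer of
$K_2$ in $\Out(L)$ is then a four-group, so some element $a\in G_\gamma$
induces an automorphism $\alpha$ whose class in $\Out(L)$ has order $2$. By
Lemma \ref{L34}(ii) and (iii), we have $K_2\subseteq S_\alpha(\Lh)$. Let
$f\colon\Lt\to G_\gamma$ be the lift of $\Lt\to Q$. By uniqueness, $f$ carries
$\alpha$ to conjugation by $a$. For each $k\in K_2$, there are $g,h\in\Lt$ and
$t\in\Z_3$ with $h\alpha(g)h^{-1}=ktg$. Raising to the ninth power, we may
assume that $t=1$. Then
$$f(k)=[f(h)a,f(g)]$$
is a commutator lying in $\Q/\Z$, so it is zero. As $\gamma$ has $2$-power
order, the claim follows from \ref{sec:bog}(4).

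Every noncyclic $2$-subgroup of $G/Q$ is a four-group. By Lemma
\ref{L34}(iv), together with \ref{sec:ext}(1) and (2), the extensions
considered in Lemma \ref{descent} split at $2$. So $\gamma$ is inflated from
$B_0(G/Q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wide}]
Assume (b), and let $F^*(G)=Z(G)Q$. Then $C_G(Q)=Z(G)Z(Q)$, so $G/Q$ is a
central extension of a subgroup of $\Out(L)$. By Theorem \ref{main}, it
suffices to prove that $B_0(S)=0$ for each Sylow subgroup $S$ of $G/Q$. By
Lemma \ref{out}(i), the group $S/Z(S)$ is metacyclic, or abelian with at most
three generators. In the first case $S$ has an abelian normal subgroup with
cyclic quotient. In the second case, let $\gamma\in B_0(S)$. The preimage of
$Z(S)$ is central in $S_\gamma$, so commutation gives a surjective
homomorphism $\bigwedge^2\Z^3\to[S_\gamma,S_\gamma]$. Every element of
$\bigwedge^2\Z^3$ is decomposable. Hence $[S_\gamma,S_\gamma]$ consists of
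commutators, and $\gamma=0$.

Conversely, (a) fails for $PSL(3,4)$ by Theorem \ref{nearly}. For the groups
\eqref{eq:bad} we use one of the known groups of order $64$ with nontrivial
multiplier \cite{CHKK}, and we include the short verification. Let $R$ be the
quaternion group of order $8$. Put $H=\Z_8\rtimes R$, where $R$ acts through
a surjection onto $U=\{1,3,5,7\}=(\Z/8\Z)^\times$. Let $U$ act on
$A=\Z_8c\oplus\Z_2\varepsilon$, fixing $\varepsilon$, by
$$3\colon c\mapsto3c+\varepsilon,\qquad 5\colon c\mapsto5c+\varepsilon,
\qquad 7\colon c\mapsto7c.$$
Then $A\rtimes R$ is a central extension of $H$ with kernel
$\langle\varepsilon\rangle$. The groups $[u,A]$, for $u=3,5,7$, are generated
by $2c+\varepsilon$, $4c+\varepsilon$ and $2c$ respectively. Their sum
contains $\varepsilon$, but none of them does. Every abelian subgroup of $R$
is cyclic, so every commutator of $A\rtimes R$ that lies in $A$ belongs to one
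of these three groups. Thus $\varepsilon$ lies in the derived subgroup but is
not a commutator, and $B_0(H)\ne0$.

The quotient $X$ of $H$ by the central subgroup $4\Z_8\times Z(R)$ is
$\Z_4\rtimes U$, the direct product of $\Z_2$ and a dihedral group of order
$8$. If $L$ is in the list \eqref{eq:bad}, Lemma \ref{out}(i) shows that
$\Out(L)$ has a subgroup $\Z_4\rtimes(\Z_2\times\Z_2)$ isomorphic to $X$. Let
$J\subseteq\Aut(L)$ be its preimage, and let $G=J\times_XH$ be the fibre
product. Then $G/Z(G)\cong J$, $F^*(G)=Z(G)\times L$ and $G/L\cong H$. By
Theorem \ref{main}, we have $B_0(G)\cong B_0(H)\ne0$.
\end{proof}

\end{document}
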